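\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,d}
\newcommand{\yl}{\underline y}
\newcommand{\yh}{\overline y}

\title{\textbf{The Credible Audit}\\
\large Costly Verification and Debt without Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costly verification explains debt when audits must be deterministic. Random audits do better, but the lender who is supposed to carry them out would rather not. We solve the revenue-maximization problem of Border and Sobel when the lender can commit to payments but not to audit probabilities. The message space is arbitrary, and so is the bounded distribution of income. Provided an audit costs less than mean income, every optimal equilibrium is a debt outcome with deterministic audits. Solvent borrowers default only as often as is needed to make the audit credible. We then turn to the borrower's preferred contract. Credible debt is uniquely optimal when the income density is non-decreasing over the relevant range and the audit cost times the hazard rate at the face value exceeds one half. This constant cannot be lowered to three tenths. Among contracts that forgive nothing after an audit, credible debt is optimal for all audit costs and loans if and only if the hazard rate is non-decreasing.
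\end{abstract}

\noindent\textbf{Keywords:} costly state verification; limited commitment; random audits; debt; strategic default.\\
\textbf{JEL codes:} D82; D86; G32; H26.

\section{Introduction}

Suppose a borrower tells his lender that business has been poor and that he can repay only part of a loan. The lender can check the claim by paying for an audit. If she must either always check a given claim or never check it, the best contract is debt \citep{Townsend1979,GaleHellwig1985}. If she may check at random, she can generally do better, because an occasional audit is enough to discourage many false claims \citep{BorderSobel1987,MookherjeePng1989}. This is a standard objection to the verification theory of debt.

The objection has a difficulty of its own. In the optimal random scheme every claim is true, so the lender expects to gain nothing from an audit. Nor can a court tell whether she omitted one because of a coin toss or because she preferred to keep the fee. A random audit is credible only if she is indifferent about conducting it. That requires borrowers to conceal just enough to repay its cost.

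This paper asks which contract is optimal under that requirement. The usual method does not apply, since the lender's incentives depend on how borrowers pool and one cannot assume that they all report truthfully. The closest earlier solutions have two or three income levels, take the payment rules as given, or add a renegotiation constraint. To our knowledge, the unrestricted problem with a general income distribution has remained open.

In our model a contract lists messages. For each message it specifies a payment in the absence of an audit and an income-dependent payment after one. The borrower cannot pay more than he has. He chooses a message, possibly at random, and the lender audits if it is in her interest to do so. The same description applies to a tax authority and a taxpayer.

Our first result solves the lender's problem. For every bounded income distribution whose mean exceeds the audit cost, every revenue-maximizing equilibrium is a debt outcome. The borrower either pays a face value and is left alone, or is audited with certainty and pays the smaller of his income and the face value. Some solvent borrowers imitate insolvent ones when the latter are too poor to justify an audit. A project can therefore be financed by some contract if and only if it can be financed by debt.

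The reason is that an indifferent lender earns exactly what she would earn by always auditing. The audits she skips are worth nothing to her. They do, however, attract borrowers who could have repaid in full, and so force down the payment made without an audit.

Skipped audits still save resources, and the borrower receives the saving. Our second result concerns his preferred contract among those that repay a given loan. We bound the number of audits that any equilibrium can skip in terms of the rents it must concede. The bound makes debt uniquely optimal for large loans, with an explicit threshold when the density is non-decreasing. For smaller loans, debt can be beaten by a contract that leaves an audited borrower part of his income. Our third result shows that, without such forgiveness, a non-decreasing hazard rate is necessary and sufficient for debt to be optimal at all audit costs.

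The scope of these results is limited in two ways. A contract cannot condition on a verifiable lottery or use a mediator, since these are devices for committing to a random audit. And although the lender's problem is solved completely, the borrower's is not: we do not determine his optimal contract for small loans when forgiveness is allowed.

\subsection{Related literature}

\citet{Townsend1979}, \citet{GaleHellwig1985}, and \citet{Williamson1987} study deterministic verification. \citet{BorderSobel1987}, \citet{MookherjeePng1989}, and \citet{ChanderWilde1998} study random verification with commitment. Our contracts and our restriction to affordable messages follow Border and Sobel. \citet{BoydSmith1994} find numerically that the loss from using debt is small, and \citet{DuncanNolan2019} obtain debt from audit errors. \citet{KattwinkelPreusser2025} allow both parties to produce evidence. The principal commits in all of these papers.

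Sequentially rational audits are analyzed for given payment rules by \citet{GraetzReinganumWilde1986}, \citet{ReinganumWilde1986}, and \citet{GaleHellwig1989}. One of our constructions uses the separating equilibrium of Reinganum and Wilde. The contract is endogenous in \citet{Khalil1997}, \citet{Persons1997}, \citet{KhalilParigi1998}, \citet{Choe1998}, and \citet{MenichiniSimmons2006}, who work with two or three states. We take two ideas from this literature: the auditor's indifference determines the frequency of concealment, and her payoff can be evaluated at either of the actions between which she mixes. \citet{BesterStrausz2001} give a revelation principle for finitely many types under imperfect commitment. Our argument does not need it. \citet{MelumadMookherjee1989} instead restore commitment by delegating the audit.

The closest conclusion is that of \citet{KrasaVillamil2000}; see also \citet{Sharma2003}. With finitely many states and restrictions on the parameters, they show that debt is optimal among contracts that the parties would not renegotiate before enforcement. That requirement is what removes random enforcement in their model. We do not impose it. Equilibria with random audits remain feasible, and we show that they raise less revenue.

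Section \ref{sec:model} describes contracts and equilibrium. Section \ref{sec:revenue} solves the lender's problem, Section \ref{sec:borrower} studies the borrower's, and Section \ref{sec:examples} gives examples. The proofs and an extension to risk aversion are in the appendices.

\section{Environment}
\label{sec:model}

\subsection{Income and contracts}

A borrower privately observes his income \(y\), which has distribution \(F\). The lender can verify it at a cost \(c>0\). Both parties are risk neutral.

\begin{assumption}
\label{ass:income}
The support \(Y\subset[0,\infty)\) of \(F\) is compact, with least and greatest elements \(\yl<\yh\), and \(\E y>c\).
\end{assumption}

A \emph{contract} consists of a standard Borel message space and two bounded measurable functions. After message \(m\), the borrower pays \(t(m)\geq0\) if he is not audited and \(P(m,y)\leq y\) if he is. The second payment may be negative, so rewards are allowed. Income \(y\) can send \(m\) only if \(t(m)\leq y\), and every income must have a feasible message.\footnote{A lower bound \(t\geq-b\) is covered by adding \(b\) to all incomes and payments. For \(b\geq c\), the credibility constraint in \eqref{eq:debt-set} below then holds automatically. The lender can in effect promise a sure audit, although not a random one.}

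\subsection{Timing and equilibrium}

The contract is signed before income is drawn. The borrower then sends a message, and the lender audits with probability \(a(m)\). Write \(w(m)=1-a(m)\). An \emph{equilibrium} is a measurable, possibly mixed, message strategy and a measurable audit rule such that:
\begin{enumerate}[label=(\alph*)]
\item Each \(y\in Y\) uses feasible messages that minimize \(w(m)t(m)+a(m)P(m,y)\).
\item For almost every message sent, \(a(m)\) maximizes \(a\{\E[P\mid m]-t(m)-c\}\) over \(a\in[0,1]\).
\end{enumerate}
Nothing is required of the lender after unused messages, so our upper bounds hold under any stronger requirement there. The equilibria that we construct are perfect Bayesian.

Let \(U(y)\) be the borrower's equilibrium payoff. Since he can send any message that he can afford, and never pays more than his income,
\begin{equation}
 U(y)\geq\max\{0,\;w(m)(y-t(m))\}
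 \qquad\text{for all } y\in Y\text{ and all } m.
 \label{eq:ic}
\end{equation}
His expected payoff is \(B=\E U(y)\), the audit frequency is \(\alpha=\E a(m)\), and the lender's net revenue is
\begin{equation}
 \Pi=\E y-B-c\alpha.
 \label{eq:accounting}
\end{equation}
We write \(y\wedge D=\min\{y,D\}\) and \(\E[X;A]=\E[X\mathbf 1_A]\).

\subsection{Debt}

In a \emph{debt outcome} \((D,n)\), almost every message is audited with probability zero or one. With probability \(n\) the borrower pays the face value \(D\) and is not audited. Otherwise he defaults, is audited, and pays \(y\wedge D\). Consider the set
\begin{equation}
 \mathcal D=\bigl\{(D,n):\ \yl\leq D\leq\yh,\ \ 0\leq n\leq\Pr(y\geq D),\ \
 \E[y\wedge D]-nD\geq c(1-n)\bigr\}.
 \label{eq:debt-set}
\end{equation}
The last inequality says that recoveries from defaulters cover the cost of auditing them. We call such debt \emph{credible}.

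Every pair in \(\mathcal D\) is an equilibrium outcome. Offer a repayment message with \(t=D\) and a default message with \(t=0\), and set \(P=y\wedge D\) after both. Solvent borrowers are indifferent between the messages when default is audited, so they can divide in the required proportion. Auditing repayment is unprofitable, and auditing default is optimal by credibility. If \(n=1\), omit the default message.

Debt is \emph{standard} if only insolvent borrowers default. Its revenue is then
\begin{equation}
 L(D)=\E[y\wedge D]-c\Pr(y<D),
\end{equation}
and it is credible if and only if \(\E[y-c;\,y<D]\geq0\).

\section{Revenue: debt and strategic default}
\label{sec:revenue}

Fix any equilibrium of any contract. Let \(A\) be the event \(a(m)>0\), and let \(n=1-\Pr(A)\). If \(n>0\), let \(\theta\) be the essential infimum of income outside \(A\). This is the lowest income that runs no risk of an audit. If \(n=0\), set \(\theta=\yh\).

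We compare the equilibrium with debt of face value \(\theta\). The important step is that an audit never collects more than \(\theta\), however rich the borrower. If a rich borrower were willing to risk a larger payment, a borrower with income near \(\theta\) would find the same message strictly attractive, because he has less to lose.

\begin{lemma}
\label{lem:cap}
If \(n>0\), the payment outside \(A\) is almost surely a constant \(\theta-u\), where \(u\geq0\). Moreover,
\begin{equation}
 w(m)(\theta-t(m))\leq u\ \text{ for every }m,
 \qquad
 cw(m)\leq u\ \text{ almost surely on }A.
 \label{eq:discount}
\end{equation}
Whether or not \(n>0\), we have \(P\leq y\wedge\theta\) almost surely on \(A\), the pair \((\theta,n)\) belongs to \(\mathcal D\), and
\begin{equation}
 \boxed{\Pi=\E[y\wedge\theta]-c(1-n)-s-un,}
 \label{eq:identity}
\end{equation}
where \(s=\E[y\wedge\theta-P;A]\geq0\), and \(un\) is read as zero when \(n=0\).
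\end{lemma}

The first two terms in \eqref{eq:identity} are the revenue of a credible debt contract. The equilibrium falls short of it by the amount \(s\) forgiven after audits and by a discount \(u\) on unaudited repayments. By \eqref{eq:discount}, any randomization makes the discount positive.

\begin{theorem}
\label{thm:revenue}
Under Assumption \ref{ass:income}, the greatest revenue over all contracts and equilibria is attained and equals
\begin{equation}
 \Pi^*=\max_{(D,n)\in\mathcal D}\bigl\{\E[y\wedge D]-c(1-n)\bigr\}.
 \label{eq:value}
\end{equation}
Every equilibrium that attains it is a debt outcome. Its face value \(D\) determines the extent of strategic default:
\begin{enumerate}[label=(\roman*)]
\item \textbf{Standard debt.} If \(\E[y-c;\,y<D]\geq0\), only insolvent borrowers default.
\item \textbf{Strategic default.} Otherwise \(D>c\), and the probability that the borrower is solvent and defaults is
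\begin{equation}
 \sigma=\frac{\E[c-y;\,y<D]}{D-c}.
 \label{eq:sigma}
\end{equation}
\end{enumerate}
\end{theorem}

The theorem allows atoms and gaps in the distribution and requires no monotonicity of payments. Deterministic verification, which the classical theory assumes, is here a property of every optimum. The only mixing that may remain is the borrower's. In case (ii), solvent defaulters raise the average recovery to exactly \(c\), and all of the lender's net revenue comes from borrowers who repay.

\section{Loan size and the borrower's surplus}
\label{sec:borrower}

We now maximize \(B\) subject to \(\Pi\geq I\), where \(I\) is the loan.

\begin{assumption}
\label{ass:density}
The support is \([\yl,\yh]\), and \(F\) has a density \(f\) that is continuous on this interval and positive on its interior.
\end{assumption}

Both assumptions are maintained throughout this section. Set \(f=0\) outside the support, and write \(S=1-F\) and \(h=f/S\). Loans up to \(\yl\) need no audits, so let \(\yl<I\leq\max L\). Denote the least and greatest face values in \([\yl,\yh]\) with \(L\geq I\) by \(D_I\) and \(D_I^+\). No debt outcome that repays the loan gives the borrower more than \(B_0(D_I)\), where \(B_0(D)=\E(y-D)_+\).

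\subsection{Large loans}

The saving from randomization is \(cW\), where \(W=\E[w;A]\) is the frequency of skipped audits. A message that sometimes escapes an audit gives a rent to every borrower who could send it. We compare each sender with a borrower whose income is higher by a fixed amount \(\ell\), or with income \(\theta\) if that is lower. This gives a bound that holds however borrowers pool.

\begin{lemma}
\label{lem:skip}
In any equilibrium with \(n>0\), let \(\sigma=S(\theta)-n\). For every \(\ell\geq0\),
\begin{equation}
 cW\leq\frac{c}{c+\ell}\,\E[U(y+\ell);\,y<\theta-\ell]
 +u\int_{\theta-\ell}^{\theta}\frac{c\,f(y)}{\theta-y+c}\dd y+u\sigma.
 \label{eq:skip}
\end{equation}
\end{lemma}

Rents conceded in this way must be recovered through a higher face value. That is expensive when a higher face value causes many additional defaults, which is the case when \(c\,h(D_I)\) is large.

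\begin{theorem}
\label{thm:large}
Suppose standard debt with face value \(D_I\) is credible. It is the unique borrower-optimal outcome in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item The density is non-decreasing on \([\yl,D_I^+]\), and
\begin{equation}
 \boxed{c\,h(D_I)>\tfrac12.}
 \label{eq:half}
\end{equation}
\item The hazard rate is strictly increasing, and \(I\) is sufficiently close to \(\max L\).
\end{enumerate}
\end{theorem}

The product \(c\,h(D)\) equals one at an interior maximum of \(L\). Part (i) thus permits the hazard rate to fall to half of its revenue-maximizing level. A restriction of this order cannot be avoided.

\begin{proposition}
\label{prop:small}
Let income be uniform on \([0,1]\), and suppose \(7c\leq D<1\) and \(c\,h(D)\leq3/10\). There are loans arbitrarily close to \(L(D)\) for which an equilibrium with random audits gives the borrower strictly more than any debt outcome.
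\end{proposition}

\subsection{A necessary and sufficient hazard condition}

The contract used for Proposition \ref{prop:small} leaves some audited borrowers with part of their income. An equilibrium has \emph{no forgiveness} if \(P=y\) almost surely on \(A\). This is the relevant class when verification is a bankruptcy procedure that transfers all assets.

\begin{theorem}
\label{thm:hazard}
If \(h\) is non-decreasing, standard debt with face value \(D_I\) is borrower-optimal among equilibria with no forgiveness whenever it is credible. Conversely, suppose \(f\) is continuously differentiable and \(h'(D)<0\) at an interior point \(D\). For every sufficiently small \(c\), there is a loan for which standard debt is credible but an equilibrium with no forgiveness is strictly better for the borrower.
\end{theorem}

The first statement follows from an envelope argument of the kind used by \citet{Myerson1981}. The converse shows that the requirement of credible audits does not make the hazard condition dispensable.

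\section{Numerical illustrations}
\label{sec:examples}

Theorem \ref{thm:revenue} fails with commitment. Let income be \(1\), \(2\), or \(3\) with probabilities \(1/2\), \(1/4\), and \(1/4\), and let \(c=1\). Then \(\Pi^*=1\). A committed lender can offer three messages with \(t=(1,2,2)\) and \(a=(1/2,1/4,0)\). An audit takes all income, except that income \(2\) pays nothing when audited after the second message. Truthful reporting is optimal, expected payments are \(11/8\), and the audit frequency is \(5/16\). Revenue is \(17/16\).

Strategic default arises when income is \(0\) with probability \(p\) and \(1\) otherwise, with \(0<p<1-c\). The optimal face value is one. Equation \eqref{eq:sigma} gives \(\sigma=pc/(1-c)\), and \(\Pi^*=1-p/(1-c)\).

For uniform income on \([0,1]\) and \(c\leq1/3\), the optimal face value is \(1-c\) and \(\Pi^*=(1-c)^2/2\). Condition \eqref{eq:half} becomes \(D_I>1-2c\), which covers few loans when audits are cheap. By contrast, if income is uniform on \([1,2]\) and \(1/2\leq c<1\), the condition always holds and standard debt is always credible. Debt is then borrower-optimal for every risky loan that can be financed.

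\section{Conclusion}

Random verification raises a lender's maximal revenue only if she can commit to it. When each audit must be in her own interest, every revenue-maximizing contract works as debt, with strategic default where this is needed to support the audit. Debt is also the borrower's preferred contract for large loans under the conditions of Theorem \ref{thm:large}. For smaller loans he can gain from random audits, and with a non-decreasing hazard rate any gain over credible standard debt requires forgiveness. The best way to combine those two instruments remains open.

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
Suppose first that \(n>0\). If two unaudited messages with different payments were used, the sender of the dearer one could afford the cheaper one and would deviate. The payment outside \(A\) is therefore a constant \(d\). Feasibility gives \(d\leq\theta\), and we set \(u=\theta-d\).

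Choose incomes \(y_k\geq\theta\) converging to \(\theta\) for which paying \(d\) is optimal. If \(t(m)\leq\theta\), each of them can send \(m\), so
\[
 d\leq w(m)t(m)+a(m)P(m,y_k)\leq w(m)t(m)+a(m)y_k.
\]
Taking the limit gives
\begin{equation}
 d\leq w(m)t(m)+a(m)\theta.
 \label{eq:A-line}
\end{equation}
If \(t(m)>\theta\), this inequality follows from \(d\leq\theta\). It is equivalent to the first part of \eqref{eq:discount}.

An income \(y\geq\theta\) can pay \(d\). If it uses a message with \(a>0\), then \(wt+aP\leq d\), and \eqref{eq:A-line} implies \(P\leq\theta\). For \(y<\theta\), limited liability gives \(P\leq y\). Thus \(P\leq y\wedge\theta\) on \(A\). When \(n=0\), the same bound follows from \(\theta=\yh\).

We next use the lender's optimality. Almost surely,
\begin{equation}
 \E[P\mid m]-c\geq t(m)\geq0\ \text{ if }a>0,
 \qquad
 \E[P\mid m]-c=t(m)\ \text{ if }0<a<1.
 \label{eq:A-lender}
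\end{equation}
In the second case \(\theta-t\geq c\). Together with the first part of \eqref{eq:discount}, this proves the second part, which is trivial when \(a=1\).

By \eqref{eq:A-lender}, the lender's conditional revenue on \(A\) is \(\E[P\mid m]-c\), whether or not she mixes. Hence \(\Pi=\E[P;A]-c(1-n)+(\theta-u)n\). Since \(y\geq\theta\) almost surely outside \(A\), we have \(n\leq\Pr(y\geq\theta)\) and
\[
 \E[y\wedge\theta]-n\theta=\E[y\wedge\theta;A]=\E[P;A]+s.
\]
Substitution gives \eqref{eq:identity}. The right-hand side of the last display is at least \(c(1-n)\) by \eqref{eq:A-lender}, so \((\theta,n)\in\mathcal D\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:revenue}]
The set \(\mathcal D\) contains \((\yl,1)\). It is compact because \(\Pr(y\geq D)\) is upper semicontinuous in \(D\). The objective in \eqref{eq:value} is continuous, so the maximum exists. Section \ref{sec:model} shows that it is an equilibrium revenue, and Lemma \ref{lem:cap} shows that no equilibrium exceeds it.

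We next show that \(\Pi^*>\E y-c\). If \(\yh\) is an atom, take \(D=\yh\) and a small \(n>0\). Otherwise take \(D=\yh-\varepsilon\) for a small \(\varepsilon<c\), and \(n=\Pr(y\geq D)>0\). In both cases \(\E(y-D)_+<cn\), so the objective exceeds \(\E y-c\). The pair can be chosen arbitrarily close to \((\yh,0)\), where the credibility inequality is strict because \(\E y>c\). It therefore belongs to \(\mathcal D\).

An equilibrium with \(n=0\) has revenue at most \(\E y-c\) and is not optimal. In an optimal equilibrium, \eqref{eq:identity} thus gives \(s=u=0\). By \eqref{eq:discount}, \(a=1\) almost surely on \(A\). The payment is \(y\wedge\theta\) on \(A\) and \(\theta\) outside it, so the outcome is debt with face value \(D=\theta\).

Finally, write \(\sigma=\Pr(y\geq D)-n\). Revenue is \(L(D)-c\sigma\), and credibility reads
\[
 \E[y-c;\,y<D]+\sigma(D-c)\geq0.
\]
At an optimum, \(\sigma\) is the least non-negative solution of this inequality. This gives (i) and (ii).
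\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:skip}]
Let \(k=c+\ell\) and \(v=\theta-(y\wedge\theta)+c\geq c\). The event \(v>k\) is the event \(y<\theta-\ell\). Condition on a message with \(0<a<1\), and let \(g=\theta-t\). By \eqref{eq:A-lender} and the bound \(P\leq y\wedge\theta\), we have \(g\geq\E[v\mid m]>0\). Consequently,
\begin{equation}
 wk\leq\E[w(g+k-v)\mid m].
 \label{eq:A-start}
\end{equation}

If \(v>k\), then \(w(g+k-v)=w(y+\ell-t)\leq U(y+\ell)\) by \eqref{eq:ic}. If \(v\leq k\), then \(wg\leq u\) gives
\[
 w(g+k-v)\leq u+\frac ug(k-v).
\]
The function \(\psi(v)=(k/v-1)_+\) is non-increasing, so its conditional covariance with \(v\) is non-positive. Hence
\[
 \E[(k-v)_+\mid m]=\E[v\psi(v)\mid m]
 \leq\E[v\mid m]\,\E[\psi(v)\mid m]\leq g\,\E[\psi(v)\mid m].
\]
Substituting these bounds into \eqref{eq:A-start} yields
\[
 wk\leq\E\Bigl[U(y+\ell)\mathbf 1_{\{v>k\}}
 +\frac{uk}{v}\mathbf 1_{\{v\leq k\}}\Bigm|m\Bigr].
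\]
This also holds when \(a=1\), since the right-hand side is non-negative. Multiply by \(c/k\) and integrate over \(A\). Up to a null set, that event consists of all incomes below \(\theta\) and a mass \(\sigma\) of higher incomes, for which \(v=c\). The result is \eqref{eq:skip}.
\end{proof}

The remaining proofs use the following notation. Given an interior face value \(D\), let
\[
 \lambda=c\,h(D),\qquad K=\lambda B+c\alpha,\qquad
 K_0(z)=\lambda B_0(z)+cF(z).
\]
By \eqref{eq:accounting},
\begin{equation}
 \Pi+(1-\lambda)B=\E y-K,
 \qquad
 L(z)+(1-\lambda)B_0(z)=\E y-K_0(z).
 \label{eq:A-K}
\end{equation}
Also \(L'=S(1-ch)\) and \(K_0'=S(ch-\lambda)\) on \([\yl,\yh)\).

\begin{proof}[Proof of Theorem \ref{thm:large}]
Write \(D=D_I\). Since \(L(\yl)=\yl<I\), and \(L(\yh-\varepsilon)>L(\yh)\) for small \(\varepsilon\), this face value is interior. It satisfies \(L(D)=I\) and \(L'(D)\geq0\), so \(\lambda\leq1\). Consider any equilibrium with \(\Pi\geq I\), and let \(\sigma=S(\theta)-n\geq0\). Equation \eqref{eq:identity} gives
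\begin{equation}
 c\sigma+s+un\leq L(\theta)-I.
 \label{eq:A-budget}
\end{equation}
In particular, \(\theta\in[D,D_I^+]\). The audit frequency is \(\alpha=F(\theta)+\sigma-W\).

If \(n>0\) and \(u=0\), then \(W=0\) by \eqref{eq:discount}, and \(B\leq\E y-I-cF(D)=B_0(D)\). Equality requires \(\theta=D\), and then \(\sigma=s=0\) by \eqref{eq:A-budget}. This is standard debt. It therefore suffices to show that \(n>0\), and that \(u>0\) implies both \(\lambda<1\) and \(K>K_0(D)\). By \eqref{eq:A-K}, those two inequalities give \(B<B_0(D)\).

When \(n>0\), each income \(y\geq\theta\) obtains at least \(y-\theta+u\). Thus
\begin{equation}
 K\geq K_0(\theta)+\lambda\E[U;\,y<\theta]+\lambda uS(\theta)+c\sigma-cW.
 \label{eq:A-Kbound}
\end{equation}

\emph{Part (i).} We first use the revenue constraint to bound the discount. Let \(S_0=S(D)\), so that \(cf(D)=\lambda S_0\), and define
\[
 x=\frac{\theta-D}{c}\geq0,\qquad
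 \mu=\frac1{S_0}\int_D^\theta[f(y)-f(D)]\dd y\geq0.
\]
Let \(r=u/c\) if \(n>0\), and \(r=0\) otherwise. Since \(f\geq f(D)\) on \([D,\theta]\),
\begin{equation}
 S(\theta)=S_0(1-\lambda x-\mu),
 \qquad
 \int_D^\theta S(y)\dd y\leq cS_0\Bigl(x-\frac{\lambda x^2}2\Bigr).
 \label{eq:A-S}
\end{equation}
Substitute these into \(L(\theta)-I=\int_D^\theta S-c[S_0-S(\theta)]\). Then \eqref{eq:A-budget} and \(\sigma+n=S(\theta)\) give
\begin{equation}
 \mu+\frac{\sigma+rn}{S_0}\leq x\Bigl(1-\lambda-\frac{\lambda x}2\Bigr),
 \qquad
 \mu+\frac{\sigma+n}{S_0}=1-\lambda x.
 \label{eq:A-two}
\end{equation}
If \(n=0\) or \(r\geq1\), these relations imply \(1-x+\lambda x^2/2\leq0\). This is impossible for \(\lambda>1/2\). Hence \(n>0\), \(r<1\), and \(1-\lambda x>0\). Using \eqref{eq:A-two} again,
\[
 r(1-\lambda x)\leq x\Bigl(1-\lambda-\frac{\lambda x}2\Bigr)
 \leq\frac x2(1-\lambda x).
\]
The middle expression is also at most \((1-\lambda)^2/(2\lambda)\leq1/4\), and it is non-positive if \(\lambda=1\). We conclude that
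\begin{equation}
 r\leq x/2,\qquad \mu\leq1/4,\qquad \lambda<1\ \text{ if }r>0.
 \label{eq:A-bounds}
\end{equation}

We now apply Lemma \ref{lem:skip} with \(\ell=c/\lambda-c\). Because \(f\) is non-decreasing up to \(\theta\),
\[
 \E[U(y+\ell);\,y<\theta-\ell]=\int_{\yl}^{\theta}U(z)f(z-\ell)\dd z
 \leq\E[U;\,y<\theta].
\]
Moreover, \(f\leq f(D)\) below \(D\), and \(c/(\theta-y+c)\leq1\) for \(y\leq\theta\). Therefore
\[
 \int_{\theta-\ell}^{\theta}\frac{c\,f(y)}{\theta-y+c}\dd y
 \leq cf(D)\log\frac1\lambda+S_0\mu
 =S_0\Bigl(\lambda\log\frac1\lambda+\mu\Bigr).
\]
From \eqref{eq:A-S}, \(K_0(\theta)-K_0(D)\geq cS_0(\lambda^2x^2/2+\mu)\). Insert these estimates into \eqref{eq:A-Kbound} and discard the non-negative term \((c-u)\sigma\). We obtain
\begin{align*}
 \frac{K-K_0(D)}{cS_0}
 &\geq\frac{\lambda^2x^2}2+\mu
 +r\Bigl[\lambda(1-\lambda x-\mu)-\lambda\log\frac1\lambda-\mu\Bigr]\\
 &=\lambda^2x\Bigl(\frac x2-r\Bigr)+\mu(1-r)
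 +\lambda r\Bigl[1-\mu-\log\frac1\lambda\Bigr].
\end{align*}
By \eqref{eq:A-bounds}, the first two terms are non-negative and the last bracket exceeds \(3/4-\log2>0\). Thus \(K>K_0(D)\) whenever \(u>0\).

\emph{Part (ii).} The function \(L\) has a unique maximizer \(D^*\). It is interior, and \(c\,h(D^*)=1\). As \(I\uparrow L(D^*)\), both \(D\) and \(D_I^+\) converge to \(D^*\), and \(\lambda\to1\). By \eqref{eq:A-budget}, \(\sigma\) and \(un\) converge to zero uniformly over equilibria with \(\Pi\geq I\). Since \(n\geq S(D_I^+)-\sigma\), for \(I\) close enough to \(L(D^*)\) every such equilibrium has
\[
 n>0,\qquad u<c,\qquad F(\theta)<\lambda.
\]
If \(u>0\), then \(I<L(D^*)\) by \eqref{eq:A-budget}, so \(\lambda<1\).

Lemma \ref{lem:skip} with \(\ell=0\) gives \(cW\leq\E[U;\,y<\theta]+u\sigma\), while \eqref{eq:discount} gives \(cW\leq u[F(\theta)+\sigma]\). Average these bounds with weights \(\lambda\) and \(1-\lambda\) and substitute into \eqref{eq:A-Kbound}:
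\[
 K\geq K_0(\theta)+u[\lambda-F(\theta)]+(c-u)\sigma.
\]
The function \(K_0\) is increasing above \(D\), so \(K>K_0(D)\) whenever \(u>0\).
\end{proof}

The two constructions below improve on debt through the following observation.

\begin{lemma}
\label{lem:improve}
Let \(D\) be interior, with \(L'>0\) on \([\yl,D]\). Suppose there are equilibria indexed by small \(\varepsilon>0\) with \(B=B_0(D)+O(\varepsilon)\), \(\alpha=F(D)+O(\varepsilon)\), and \(K\leq K_0(D)-\kappa\varepsilon\) for some \(\kappa>0\). For small \(\varepsilon\), the loan \(I=\Pi\) satisfies \(B>B_0(D_I)\).
\end{lemma}

\begin{proof}
By \eqref{eq:accounting}, \(I=L(D)+O(\varepsilon)\), so \(D_I=D+O(\varepsilon)\). Since \(K_0'(D)=0\), we have \(K_0(D_I)=K_0(D)+o(\varepsilon)>K\). The conclusion follows from \eqref{eq:A-K}, because \(\Pi=L(D_I)\) and \(\lambda<1\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
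Let \(z=D-5c\geq2c\) and \(0<\varepsilon\leq1/5\). We implement the convex payoff schedule
\[
 U(y)=
 \begin{cases}
 \varepsilon(y-z)_+,&y\leq D,\\
 y-D+5c\varepsilon,&y\geq D.
 \end{cases}
\]
An audit takes all income unless otherwise stated. The messages are as follows.
\begin{enumerate}[label=(\alph*)]
\item Incomes below \(z\) pool on \(t=0\) and are audited surely.
\item Incomes in \([z,z+2c)\) pool on \(t=z\), with \(w=\varepsilon\).
\item Each \(y\in[z+2c,D)\) has its own message, with
\[
 w=\frac{5c\varepsilon}{D-y+c+5c\varepsilon},
 \qquad t=y-c-U(y)+cw.
\]
If an audit confirms income \(y\), the payment is \(t+c\).
\item Incomes \(y\geq D\) pay \(t=D-5c\varepsilon\), with \(P=y\wedge t\) and no audit.
\end{enumerate}

In (c), \(\xi=(y-z)/c\) lies in \([2,5]\), so \(\xi(6-\xi)\geq5\). This gives \(cw\leq U(y)\), and hence \(t+c\leq y\). Also \(t\geq y-c-5c\varepsilon\geq z\). The payments are therefore admissible. The lender's expected gain from an audit, before its cost, is \(z/2\geq c\) in (a), exactly \(c\) in (b) and (c), and zero in (d). Her strategy is optimal.

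Each income obtains \(U\) from its own message. A deviation by income \(y'\) yields \(w(y'-t)\). For (a), (b), and (d), this line is one of the linear pieces of \(U\). For (c), it is non-positive for \(y'\leq z\), is at most \(5c\varepsilon\) at \(D\), and has slope below one. It too lies below \(U\), so no deviation is profitable.

Integration gives
\[
 B-B_0(D)=\tfrac{25}2c^2\varepsilon+5c\varepsilon S(D),
 \qquad
 F(D)-\alpha=(2+5\log4)c\varepsilon+O(\varepsilon^2).
\]
Since \(\lambda S(D)=c\),
\[
 K-K_0(D)=c^2\varepsilon\bigl(\tfrac{25}2\lambda+3-5\log4\bigr)+O(\varepsilon^2).
\]
As \(5\log4>6.93\), the coefficient is negative for all \(\lambda\leq0.31\), and in particular for \(\lambda\leq3/10\). Lemma \ref{lem:improve} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hazard}]
Consider an equilibrium with no forgiveness and \(\Pi\geq I\). Define
\[
 \widehat U(y)=\max\Bigl\{0,\ \sup_m w(m)(y-t(m))\Bigr\}.
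\]
This function is convex and Lipschitz, and \(\widehat U\leq U\) by \eqref{eq:ic}. Almost surely, the message sent satisfies \(U(y)=w(y-t)\). Hence \(\widehat U(y)=U(y)\), and \(w\) is a subgradient of \(\widehat U\) at \(y\). Since \(F\) has a density, \(w=\widehat U'(y)\) almost surely. Integration by parts gives
\[
 B=\widehat U(\yl)+\int_{\yl}^{\yh}\widehat U'(y)S(y)\dd y\geq\E[w/h(y)].
\]
Choose \(z\in[\yl,\yh]\) with \(F(z)=\alpha\). We have \(0\leq w\leq1\) and \(\E w=S(z)\), and \(1/h\) is non-increasing. Therefore \(\E[w/h]\geq\E[1/h;\,y\geq z]=B_0(z)\). It follows that \(I\leq\Pi\leq L(z)\), so \(z\geq D_I\). By \eqref{eq:accounting}, \(B\leq\E y-I-cF(D_I)=B_0(D_I)\).

For the converse, fix \(\yl<z_0<z_2<D\). For small \(c\), we have \(L'>0\) on \([\yl,D]\) and \(\E[y\mid y<z_0]>c\). In particular, standard debt is credible for face values near \(D\). There is also \(z_1\in(z_0+c,z_2)\) with \(\E[y\mid z_0\leq y<z_1]=z_0+c\). For \(0<\varepsilon<c\), use the following messages, with \(P=y\) in the first three cases.
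\begin{enumerate}[label=(\alph*)]
\item Incomes below \(z_0\) pool on \(t=0\) and are audited surely.
\item Incomes in \([z_0,z_1)\) pool on \(t=z_0\), with \(w=\varepsilon e^{(z_1-D)/c}/(z_1-z_0)\).
\item Each \(y\in[z_1,D)\) has its own message, with \(t=y-c\) and \(w=(\varepsilon/c)e^{(y-D)/c}\).
\item Incomes \(y\geq D\) pay \(t=D-\varepsilon\), with \(P=y\wedge t\) and no audit.
\end{enumerate}
Segment (c) has the form of the separating equilibrium in \citet{ReinganumWilde1986}. The resulting \(U\) is continuous and convex, and each line \(w(y-t)\) supports it. The borrower's strategy is thus optimal. The lender prefers to audit in (a), is indifferent in (b) and (c), and prefers not to audit in (d).

Write \(\E[U;\,y<D]=\varepsilon\zeta\), where \(\zeta\) does not depend on \(\varepsilon\). Indifference gives \(cw=\E[U\mid m]\) in (b) and (c), so \(cW=\varepsilon\zeta\). Therefore
\[
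 B=B_0(D)+\varepsilon[S(D)+\zeta],\qquad
 \alpha=F(D)-\varepsilon\zeta/c,
\]
and \(K-K_0(D)=\varepsilon[cf(D)-(1-c\,h(D))\zeta]\). As \(c\to0\),
\[
 \zeta\geq\int_{z_2}^De^{(y-D)/c}f(y)\dd y=cf(D)-c^2f'(D)+o(c^2).
\]
Using \(f'+hf=Sh'\), we obtain
\[
 \frac{K-K_0(D)}{\varepsilon}\leq c^2S(D)h'(D)+o(c^2).
\]
This is negative for every sufficiently small \(c\). Fixing such a \(c\) and applying Lemma \ref{lem:improve} completes the proof.
\end{proof}

\section{A risk-averse borrower}

A random audit is a stronger deterrent to a risk-averse borrower. This does not by itself overturn Theorem \ref{thm:revenue}. Suppose he maximizes the expectation of a twice continuously differentiable utility \(\phi\) of retained income on \([0,\infty)\), with \(\phi'>0\).

\begin{proposition}
Theorem \ref{thm:revenue} continues to hold if absolute risk aversion \(-\phi''/\phi'\) is non-decreasing, and in particular if it is constant.
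\end{proposition}

\begin{proof}
Debt outcomes expose the borrower to no audit risk and remain equilibria. The case \(n=0\) is unchanged. For \(n>0\), the unaudited payment is again a constant \(d\leq\theta\). Choose \(y_k\) as in the proof of Lemma \ref{lem:cap}.

Suppose an income \(y\) uses a message with \(a>0\) and \(P>\theta\). It weakly prefers this message to paying \(d\), which requires \(a<1\) and \(t<d\). Take \(k\) with \(y_k<P\leq y\). Income \(y\) strictly prefers paying \(t\) with probability \(w\) and \(y_k\) with probability \(a\) to paying \(d\). A utility function with pointwise greater absolute risk aversion is an increasing concave transformation of the other \citep{Pratt1964}. Apply this to \(\phi(y-\cdot)\) and \(\phi(y_k-\cdot)\) on payments in \([0,y_k]\). By Jensen's inequality, income \(y_k\) has the same strict preference. It can afford the message and pays at most \(y_k\) when audited, so it would deviate. Thus \(P\leq y\wedge\theta\) on \(A\). As before, this gives \eqref{eq:identity} and \((\theta,n)\in\mathcal D\).

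At an optimum, \(s=0\) and \(d=\theta\). Almost every message with \(0<a<1\) has \(t\leq\theta-c\), so it offers income \(y_k\) at least \(w\phi(c)+a\phi(0)>\phi(0)\). The equilibrium payoff \(\phi(y_k-\theta)\) converges to \(\phi(0)\). Such messages therefore have probability zero, and the rest of the proof is unchanged.
\end{proof}

The argument does not cover decreasing absolute risk aversion, under which a rich borrower may accept an audit payment above \(\theta\).

\end{document}
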